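\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dif}{\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Return times theorem for spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that Bourgain's return times theorem holds for averages over Euclidean spheres in measure-preserving $\R^{d}$-actions, $d\geq 3$.
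The main step is a criterion for weighted spherical averages to oscillate slowly.
We also show that Bourgain's double recurrence theorem fails for spherical averages in every dimension $d\geq 2$.
\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}
By Bourgain's return times theorem \cite{Bou88,BFKO89}, the values $c_{n}=f(T^{n}x)$ of a bounded function along almost any orbit of an ergodic transformation form a \emph{universally good weight}.
This means that, whichever second system $(Y,S)$ and function $g\in L^{\infty}(Y)$ are chosen after $x$ has been fixed, the averages
\[
\frac1N\sum_{n=1}^{N}c_{n}\,g(S^{n}y)
\]
have a limit for a.e.\ $y$.
The theorem has since been proved beyond the H\"older range of exponents \cite{DLTT08} and for F\o{}lner averages in amenable groups \cite{OW92,Zor14}.
The last of these results covers averages over balls in $\R^{d}$.

In this article we replace balls by spheres.
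Without weights, pointwise convergence of spherical averages is due to Jones \cite{Jon93} for $d\geq3$ and to Lacey \cite{Lac95} for $d=2$.
To our knowledge no return times theorem was known for these averages.
The argument of Bourgain, Furstenberg, Katznelson, and Ornstein \cite{BFKO89} uses the fact that a small averaging set which meets a large one is usually contained in it, and spheres do not have this property.
Nor is the return times theorem a formal consequence of the unweighted theorem: it is false for the discrete spherical averages studied by Magyar \cite{Mag02}, see Remark~\ref{rem:discrete}.

We use instead that a very large sphere is almost flat, and that it cuts a smaller sphere in a \emph{slice} which is itself a sphere of dimension $d-2$.
Averages over such slices obey the variational inequality of Jones, Seeger, and Wright \cite{JSW08}.
We show that this forces the weighted spherical averages to vary slowly with the radius, so that they converge together with the averages over balls.
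As in \cite{LMM94,Zor14}, the argument passes through a condition on a single weight, which we now describe.

Unless stated otherwise $d\geq3$.
A \emph{system} is a standard probability space with a Borel measure-preserving action of $\R^{d}$.
We write $\E_{\omega}$ for the average over the unit sphere $\Sph^{d-1}$, $\E_{\eta\perp\omega}$ for the average over the unit sphere of the hyperplane $\omega^{\perp}$, and $\E_{|s|\leq a}$ for the average over $[-a,a]$.
The oscillation of a function on a set is the diameter of its range on that set.

Let $c:\R^{d}\to[-1,1]$ be uniformly continuous.
Its correlation on two parallel slices of radius $\rho$, centered at $s\omega$ and $t\omega$, is
\[
\Gamma_{\omega,s,t}(\rho):=\E_{\eta\perp\omega}\,c(s\omega+\rho\eta)\,c(t\omega+\rho\eta).
\]
For $j\in\N$ and $0<\delta<1$ put $I_{j,\delta}:=[\delta2^{j},2^{j+2}]$ and
\[
\epsilon_{j,\delta}(c):=\limsup_{t\to\infty}\E_{\omega}\E_{|s|\leq2^{j+1}}
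\Big(\osc_{I_{j,\delta}}\Gamma_{\omega,s,t}\Big)^{3}.
\]
We say that $c$ satisfies the \emph{slice condition} if
\begin{equation}
\tag{$*$}\label{eq:slice}
\sum_{j=1}^{\infty}\epsilon_{j,\delta}(c)<\infty
\quad\text{for every }0<\delta<1.
\end{equation}
Informally, the correlation between a slice near the origin and a typical remote slice changes appreciably at only a few scales.
Recall also that a function $a$ on $(0,\infty)$ is \emph{slowly oscillating} if
\[
\lim_{\delta\to0}\limsup_{r\to\infty}\sup_{r\leq r'\leq(1+\delta)r}|a(r)-a(r')|=0.
\]
The next two results link these notions to return times.

\begin{lemma}
\label{lem:ae-slice}
Let $(X,\mu,T)$ be an ergodic system, and let $f:X\to[-1,1]$ be a Borel function with $\sup_{X}|f\circ T_{v}-f|\to0$ as $v\to0$.
Then the weight $c(v)=f(T_{v}x)$ satisfies \eqref{eq:slice} for a.e.\ $x$.
\end{lemma}

\begin{theorem}
\label{thm:criterion}
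Let $c:\R^{d}\to[-1,1]$ be uniformly continuous and satisfy \eqref{eq:slice}.
Let $(Y,\nu,S)$ be a system and $g\in L^{\infty}(Y)$.
Then
\[
r\mapsto\E_{\omega}\,c(r\omega)\,g(S_{r\omega}y)
\]
is slowly oscillating for a.e.\ $y$.
\end{theorem}

A Tauberian argument then yields our main result.

\begin{theorem}
\label{thm:rtt}
Let $d\geq3$, and let $1<p,q\leq\infty$ satisfy $1/p+1/q<(d-1)/d$.
For every ergodic system $(X,\mu,T)$ and $f\in L^{p}(X)$ there is a set $X'\subset X$ of full measure with the following property.
If $x\in X'$, $(Y,\nu,S)$ is any system, and $g\in L^{q}(Y)$, then
\[
\lim_{r\to\infty}\E_{\omega}\,f(T_{r\omega}x)\,g(S_{r\omega}y)
\]
exists for a.e.\ $y\in Y$.
\end{theorem}

Here $r$ runs through all positive reals.
The case $f=1$ is the theorem of Jones, and rotations in place of $Y$ give a Wiener--Wintner theorem for spheres.
We do not settle the case $d=2$.
There the slices are pairs of points, and our argument does not apply.

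Over the integers the return times theorem is closely related to Bourgain's double recurrence theorem \cite{Bou90}, and Krause \cite{Kra25} has given a unified treatment of the two.
For spheres only the first of them survives.

\begin{theorem}
\label{thm:double}
For every $d\geq2$ there are an ergodic system $(X,\mu,T)$ and a function $f:X\to\mathbb{C}$ with $|f|=1$ such that
\[
\E_{\omega}\,f(T_{r\omega}x)\,f(T_{-r\omega}x)
\]
diverges as $r\to\infty$ for a.e.\ $x$.
\end{theorem}

\section{Background and tools}
\subsection{Spherical averages}
We work with Borel functions and take them to be real-valued, except in the counterexamples.
A bounded function $g$ on a system $(Y,\nu,S)$ is \emph{regular} if $\sup_{Y}|g\circ S_{v}-g|\to0$ as $v\to0$.
The regular functions form a Banach algebra under the supremum norm.
If $g$ is bounded and $k\in L^{1}(\R^{d})$, then
\[
k*g(y):=\int k(v)\,g(S_{-v}y)\,\dif v
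\]
is regular.
Letting $k$ run through an approximate identity shows that the regular functions are dense in $L^{p}(Y)$ for $p<\infty$.

The spherical maximal function is
\[
Mg(y):=\sup_{r>0}\E_{\omega}|g(S_{r\omega}y)|.
\]
Stein's maximal theorem \cite{Ste76} has the following ergodic form.

\begin{theorem}[\cite{Ste76,Jon93}]
\label{thm:max}
If $p>d/(d-1)$, then $\|Mg\|_{p}\leq C_{d,p}\|g\|_{p}$ for every system $Y$ and every Borel function $g\in L^{p}(Y)$.
\end{theorem}

We will need a version of Jones's ergodic theorem in which the integrand depends on the direction.
The usual proof applies, and we include it.
Let $\mathcal{I}$ denote the $\sigma$-algebra of invariant sets.

\begin{lemma}
\label{lem:equi}
Let $\omega\mapsto\Psi_{\omega}$ be a continuous map from $\Sph^{d-1}$ to the regular functions on a system $(Y,\nu,S)$, and put $\bar\Psi:=\E_{\omega}\Psi_{\omega}$.
Then
\[
\lim_{t\to\infty}\E_{\omega}\Psi_{\omega}(S_{t\omega}y)=\E(\bar\Psi|\mathcal{I})(y)
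\quad\text{for a.e.\ }y.
\]
\end{lemma}
\begin{proof}
Using smooth partitions of unity on the sphere, we can approximate $\Psi_{\omega}(y)$ uniformly by finite sums of products $\psi(\omega)g(y)$ with $\psi$ smooth.
It therefore suffices to show that
\[
N_{t}g(y):=\E_{\omega}\psi(\omega)g(S_{t\omega}y)
\to\E_{\omega}\psi(\omega)\cdot\E(g|\mathcal{I})(y)
\quad\text{a.e.}
\]
By Theorem~\ref{thm:max} the functions $g$ with this property form a closed subspace of $L^{2}(Y)$.
It contains the invariant functions.
By the spectral theorem, their orthogonal complement is the closed span of the functions $g=k*h$, where $h$ is bounded and $\hat k\in C_{c}^{\infty}(\R^{d}\setminus\{0\})$.

Fix such a $g$.
The Fourier transform of a smooth density on the sphere is $O(|\xi|^{-(d-1)/2})$, so $\|N_{t}g\|_{2}=O(t^{-(d-1)/2})$.
Since $d\geq3$, it follows that $\int_{1}^{\infty}|N_{t}g(y)|^{2}\dif t<\infty$ for a.e.\ $y$.
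The function $t\mapsto N_{t}g(y)$ is Lipschitz, and a square integrable Lipschitz function tends to zero.
\end{proof}

\subsection{Fully generic points}
Let $f$ be a regular function on an ergodic system $(X,\mu,T)$.
Denote by $\mathcal{A}_{f}$ the uniformly closed unital algebra generated by the translates $f\circ T_{v}$.
It consists of regular functions, and it is separable because $v\mapsto f\circ T_{v}$ is continuous.
Like any uniformly closed real algebra of bounded functions, it is closed under finite maxima and minima.

Adapting the terminology of \cite{Zor14}, we call $x$ \emph{fully generic} for $f$ if
\begin{equation}
\label{eq:generic}
\lim_{t\to\infty}\E_{\omega}\Psi_{\omega}(T_{t\omega}x)=\E_{\omega}\int_{X}\Psi_{\omega}\,\dif\mu
\quad\text{for all }\Psi\in C(\Sph^{d-1},\mathcal{A}_{f}).
\end{equation}
The space $C(\Sph^{d-1},\mathcal{A}_{f})$ is separable, and the convergence in \eqref{eq:generic} is preserved under uniform limits.
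Hence a.e.\ point is fully generic by Lemma~\ref{lem:equi}.

\subsection{Variation on slices}
The $3$-variation of a function $a$ on $(0,\infty)$ is
\[
V_{3}(a):=\sup_{\rho_{0}<\dots<\rho_{m}}\Big(\sum_{i=1}^{m}|a(\rho_{i})-a(\rho_{i-1})|^{3}\Big)^{1/3}.
\]
Jones, Seeger, and Wright \cite{JSW08} proved that, for $n\geq2$ and $\varrho>2$, the $\varrho$-variation of the spherical means is bounded on $L^{p}(\R^{n})$ whenever $n/(n-1)<p\leq2n$.
The choice $p=\varrho=3$ is admissible for every $n\geq2$.
Calder\'on's transference principle \cite{Cal68} turns this into the following statement.

\begin{theorem}[\cite{JSW08}]
\label{thm:var}
Let $n\geq2$, and let $F$ be a regular function for a measure-preserving action $U$ of $\R^{n}$ on a probability space $(Z,\lambda)$.
Then
\[
\int_{Z}V_{3}\big(\rho\mapsto\E_{\eta\in\Sph^{n-1}}F(U_{\rho\eta}z)\big)^{3}\,\dif\lambda(z)
\leq C_{n}\|F\|_{3}^{3}.
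\]
\end{theorem}

We apply it with $n=d-1$ to check the slice condition along typical orbits.

\begin{proof}[Proof of Lemma~\ref{lem:ae-slice}]
The numbers $\epsilon_{j,\delta}$ are monotone in $\delta$, so it is enough to consider one $\delta$ at a time.
For $x,x'\in X$ let
\[
O_{j,\omega}(x,x'):=\osc_{\rho\in I_{j,\delta}}\E_{\eta\perp\omega}\,f(T_{\rho\eta}x)\,f(T_{\rho\eta}x').
\]
If $m$ is an integer with $2^{m}>4/\delta$, then the intervals $I_{j,\delta}$ split into $m$ families of pairwise disjoint intervals.
Theorem~\ref{thm:var}, applied to $f\otimes f$ and the diagonal action of $\omega^{\perp}$ on $X\times X$, therefore gives
\begin{equation}
\label{eq:sumO}
\sum_{j}\int_{X\times X}O_{j,\omega}^{3}\,\dif(\mu\times\mu)\leq mC_{d-1}
\quad\text{for every }\omega.
\end{equation}

Fix a fully generic point $x$, and put $c_{x}(v):=f(T_{v}x)$.
For this weight
\[
\osc_{I_{j,\delta}}\Gamma_{\omega,s,t}=O_{j,\omega}(T_{s\omega}x,T_{t\omega}x).
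\]
The map
\[
(\omega,s,\rho)\mapsto\E_{\eta\perp\omega}\,f(T_{s\omega+\rho\eta}x)\cdot f\circ T_{\rho\eta}
\]
is continuous with values in $\mathcal{A}_{f}$.
Its pointwise oscillation over $\rho\in I_{j,\delta}$ is thus a limit of oscillations over finite sets of radii, uniformly on $X$ and uniformly in $\omega$ and $|s|\leq2^{j+1}$.
Consequently
\[
\Psi_{\omega}:=\E_{|s|\leq2^{j+1}}O_{j,\omega}(T_{s\omega}x,\cdot)^{3}
\]
defines an element of $C(\Sph^{d-1},\mathcal{A}_{f})$.
This element depends on $x$, but \eqref{eq:generic} holds for all elements at once.
We obtain
\[
\epsilon_{j,\delta}(c_{x})=\E_{\omega}\E_{|s|\leq2^{j+1}}\int_{X}O_{j,\omega}(T_{s\omega}x,x')^{3}\,\dif\mu(x').
\]
Now integrate in $x$ and sum over $j$.
By invariance of $\mu$ and \eqref{eq:sumO},
\[
\int_{X}\sum_{j}\epsilon_{j,\delta}(c_{x})\,\dif\mu(x)\leq mC_{d-1},
\]
so the series converges for a.e.\ $x$.
\end{proof}

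\section{Oscillation criterion for spheres}
In this section we fix a uniformly continuous weight $c:\R^{d}\to[-1,1]$ and a system $(Y,\nu,S)$.
The weighted spherical averages and their adjoints on $L^{2}(Y)$ are
\[
A_{r}g(y):=\E_{\omega}\,c(r\omega)\,g(S_{r\omega}y),
\qquad
A_{r}^{*}\phi(y)=\E_{\omega}\,c(r\omega)\,\phi(S_{-r\omega}y).
\]
Both operators preserve regularity, and $A_{r}g(y)$ is continuous in $r$ when $g$ is regular.

A coordinate of a uniformly distributed point on the sphere of radius $r$ has density
\[
w_{r}(s):=\kappa r^{-1}(1-s^{2}/r^{2})^{(d-3)/2}\,1_{|s|<r},
\]
where $\kappa$ depends only on $d$.
Since $d\geq3$, we have $w_{r}\leq\kappa/r$.
The first lemma describes how a large sphere interacts with a small one.

\begin{lemma}
\label{lem:slices}
Let $\phi$ be regular and $r>0$.
As $t\to\infty$ we have, uniformly in $y$,
\[
A_{t}A_{r}^{*}\phi(y)
=\E_{\omega}\int_{-r}^{r}w_{r}(s)\,\Gamma_{\omega,s,t}\big(\sqrt{r^{2}-s^{2}}\big)\,\phi(S_{(t-s)\omega}y)\,\dif s+o(1).
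\]
\end{lemma}
\begin{proof}
The left-hand side is the expectation of
\begin{equation}
\label{eq:integrand}
c(t\omega)\,c(u)\,\phi(S_{t\omega-u}y),
\end{equation}
where $\omega$ and $u$ are independent and uniformly distributed on the spheres of radius $1$ and $r$.
Write $u=s\omega+\rho\eta$ with $\rho=\sqrt{r^{2}-s^{2}}$ and a unit vector $\eta\perp\omega$.
Then $s$ has density $w_{r}$, and $(\omega,\eta)$ is a uniformly distributed orthonormal pair independent of $s$.

For fixed $s$ put $\vartheta:=\rho/t$.
The substitution
\[
(\omega,\eta)\mapsto(\omega\cos\vartheta+\eta\sin\vartheta,\ \eta\cos\vartheta-\omega\sin\vartheta)
\]
preserves the distribution of the pair.
Up to errors of size $O(r^{2}/t)$, it replaces $t\omega$ by $t\omega+\rho\eta$, leaves $u$ unchanged, and hence replaces $t\omega-u$ by $(t-s)\omega$.
By uniform continuity of $c$ and regularity of $\phi$, it turns \eqref{eq:integrand} into
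\[
c(t\omega+\rho\eta)\,c(s\omega+\rho\eta)\,\phi(S_{(t-s)\omega}y)+o(1).
\]
Averaging over $\eta$ gives the claim.
\end{proof}

We test the oscillation of $A_{r}g$ against functions of the following kind.

\begin{definition}
Let $0<\delta<1$ and $J\in\N$.
A \emph{$(\delta,J)$-layer} is a finite sum
\[
\ell=\sum_{i}(A_{r_{i}}^{*}-A_{r_{i}'}^{*})\phi_{i},
\]
where $2^{J}\leq r_{i}\leq r_{i}'\leq(1+\delta)r_{i}$, and the $\phi_{i}$ are regular functions with $\sum_{i}|\phi_{i}|\leq1$ everywhere.
\end{definition}

For a $(\delta,J)$-layer $\ell$ and a regular function $h$ we have
\begin{equation}
\label{eq:pairing}
|\langle\ell,h\rangle|
=\Big|\int_{Y}\sum_{i}\phi_{i}\,(A_{r_{i}}h-A_{r_{i}'}h)\,\dif\nu\Big|
\leq2\int_{Y}\sup_{t\geq2^{J}}|A_{t}h|\,\dif\nu.
\end{equation}
Taking $h=\ell$ and using Theorem~\ref{thm:max} with $p=2$, we see that
\begin{equation}
\label{eq:norm}
\|\ell\|_{2}\leq C:=2C_{d,2}
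\end{equation}
for every layer.
The main point is that layers have small weighted averages over very large spheres.
The bound does not depend on the number of radii in the layer.

\begin{lemma}
\label{lem:key}
There are numbers $\beta(\delta)$, depending only on $\delta$ and $d$ and tending to $0$ as $\delta\to0$, such that every $(\delta,J)$-layer $\ell$ satisfies
\[
\int_{Y}\limsup_{t\to\infty}|A_{t}\ell|\,\dif\nu
\leq\beta(\delta)+4\kappa\delta^{-2}\sum_{j\geq J}\epsilon_{j,\delta}(c).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:slices},
\begin{equation}
\label{eq:Atl}
A_{t}\ell(y)=\sum_{i}\E_{\omega}\int_{\R}D_{i}(\omega,s,t)\,\phi_{i}(S_{(t-s)\omega}y)\,\dif s+o(1),
\end{equation}
where
\[
D_{i}(\omega,s,t):=w_{r_{i}}(s)\,\Gamma_{\omega,s,t}(\rho_{i})-w_{r_{i}'}(s)\,\Gamma_{\omega,s,t}(\rho_{i}').
\]
Here $\rho_{i}=(r_{i}^{2}-s^{2})^{1/2}$ and $\rho_{i}'=((r_{i}')^{2}-s^{2})^{1/2}$, and a term is read as zero when its density vanishes.

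Define $j(i)\geq J$ by $2^{j(i)}\leq r_{i}<2^{j(i)+1}$, and abbreviate
\[
\Omega_{j}(\omega,s,t):=\osc_{I_{j,\delta}}\Gamma_{\omega,s,t}.
\]
Recall that $|\Gamma_{\omega,s,t}|\leq1$.
For $|s|\geq r_{i}$ we therefore have $|D_{i}|\leq|w_{r_{i}}(s)-w_{r_{i}'}(s)|$, while for $|s|<r_{i}$
\[
|D_{i}|\leq|w_{r_{i}}(s)-w_{r_{i}'}(s)|
+w_{r_{i}}(s)\,|\Gamma_{\omega,s,t}(\rho_{i})-\Gamma_{\omega,s,t}(\rho_{i}')|.
\]
The last difference is at most $2$.
If $\rho_{i}\geq\delta r_{i}$, then $\rho_{i}$ and $\rho_{i}'$ both lie in $I_{j(i),\delta}$, so the difference is also at most $\Omega_{j(i)}\leq\delta+\delta^{-2}\Omega_{j(i)}^{3}$.
In all cases
\begin{equation}
\label{eq:Di}
|D_{i}(\omega,s,t)|\leq b_{i}(s)
+\kappa\delta^{-2}2^{-j(i)}\,1_{|s|\leq2^{j(i)+1}}\,\Omega_{j(i)}(\omega,s,t)^{3},
\end{equation}
where
\[
b_{i}(s):=|w_{r_{i}}(s)-w_{r_{i}'}(s)|+\delta w_{r_{i}}(s)
+2w_{r_{i}}(s)\,1_{r_{i}^{2}-s^{2}<\delta^{2}r_{i}^{2}}.
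\]
By scaling,
\[
\int_{\R}b_{i}\leq\beta(\delta)
:=\sup_{1\leq\lambda\leq1+\delta}\|w_{1}-w_{\lambda}\|_{L^{1}(\R)}
+\delta+2\int_{1-s^{2}<\delta^{2}}w_{1}(s)\,\dif s,
\]
and $\beta(\delta)\to0$ as $\delta\to0$.

Insert \eqref{eq:Di} into \eqref{eq:Atl}.
In the terms that contain $\Omega$, group the indices $i$ by the value of $j(i)$, and use $\sum_{i}|\phi_{i}|\leq1$ within each group.
With $J':=\max_{i}j(i)$ this gives
\[
|A_{t}\ell(y)|\leq\E_{\omega}\Psi_{\omega}(S_{t\omega}y)
+4\kappa\delta^{-2}\sum_{j=J}^{J'}\E_{\omega}\E_{|s|\leq2^{j+1}}\Omega_{j}(\omega,s,t)^{3}+o(1),
\]
where
\[
\Psi_{\omega}(y):=\sum_{i}\int_{\R}b_{i}(s)\,|\phi_{i}(S_{-s\omega}y)|\,\dif s.
\]
The sum over $j$ has finitely many terms, so its upper limit as $t\to\infty$ is at most $\sum_{j\geq J}\epsilon_{j,\delta}(c)$.

The $\phi_{i}$ are regular and the $b_{i}$ are integrable with compact support.
Hence $\omega\mapsto\Psi_{\omega}$ is a continuous family of regular functions.
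By Lemma~\ref{lem:equi}, $\E_{\omega}\Psi_{\omega}(S_{t\omega}y)$ converges a.e.\ to a function whose integral is
\[
\E_{\omega}\int_{Y}\Psi_{\omega}\,\dif\nu
=\sum_{i}\int_{\R}b_{i}\cdot\int_{Y}|\phi_{i}|\,\dif\nu\leq\beta(\delta).
\qedhere
\]
\end{proof}

We can now finish with the Hilbert space argument of \cite{BFKO89}: a fixed function cannot correlate with many almost orthogonal functions of bounded norm.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose regular functions $g_{n}$ with $\sum_{n}\|g-g_{n}\|_{2}<\infty$.
By Theorem~\ref{thm:max}, for a.e.\ $y$ we have $A_{r}g_{n}(y)\to A_{r}g(y)$ uniformly in $r$.
Uniform limits of slowly oscillating functions are slowly oscillating, so we may assume that $g$ is regular.

Put
\[
\Delta_{\delta,J}:=\sup\big\{|A_{r}g-A_{r'}g| : 2^{J}\leq r\leq r'\leq(1+\delta)r\big\}.
\]
We have to show that $\inf_{\delta,J}\Delta_{\delta,J}=0$ a.e.
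Suppose that this fails.
Then there is $\alpha>0$ such that $\int\Delta_{\delta,J}\,\dif\nu>\alpha$ for all $\delta$ and $J$.

We claim that for all $\delta$ and $J$ some $(\delta,J)$-layer satisfies $\langle\ell,g\rangle>\alpha$.
By continuity in the radii, the supremum defining $\Delta_{\delta,J}$ can be restricted to a countable set of pairs.
By monotone convergence there are then finitely many admissible pairs $(r_{i},r_{i}')$ with
\[
\int_{Y}\max_{i}|A_{r_{i}}g-A_{r_{i}'}g|\,\dif\nu>\alpha.
\]
Let $\phi_{i}$ be the sign of $A_{r_{i}}g-A_{r_{i}'}g$ on the set where $i$ is the first index attaining the maximum, and zero elsewhere.
Then $\sum_{i}|\phi_{i}|\leq1$ and $\sum_{i}\langle\phi_{i},A_{r_{i}}g-A_{r_{i}'}g\rangle>\alpha$.
Both inequalities persist if every $\phi_{i}$ is replaced by the regular function $k*\phi_{i}$, where $k$ is a probability density supported sufficiently close to the origin.
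This proves the claim.

Let $K\in\N$.
Choose $\delta$ with $\beta(\delta)\leq1/K$, and then use \eqref{eq:slice} to choose $J_{1}$ with
\[
4\kappa\delta^{-2}\sum_{j\geq J_{1}}\epsilon_{j,\delta}(c)\leq1/K.
\]
Given $J_{m}\geq J_{1}$, take a $(\delta,J_{m})$-layer $\ell_{m}$ with $\langle\ell_{m},g\rangle>\alpha$.
This function is bounded.
By Lemma~\ref{lem:key} and dominated convergence there is $J_{m+1}\geq J_{m}$ such that
\[
\int_{Y}\sup_{t\geq2^{J_{m+1}}}|A_{t}\ell_{m}|\,\dif\nu\leq3/K.
\]
In this way we obtain layers $\ell_{1},\dots,\ell_{K}$.
By \eqref{eq:pairing} they satisfy $|\langle\ell_{n},\ell_{m}\rangle|\leq6/K$ for $m<n$.
Together with \eqref{eq:norm} this gives
\[
K\alpha<\Big\langle\sum_{m=1}^{K}\ell_{m},g\Big\rangle
\leq\Big\|\sum_{m=1}^{K}\ell_{m}\Big\|_{2}\|g\|_{2}
\leq\sqrt{(C^{2}+6)K}\,\|g\|_{2},
\]
which is impossible for large $K$.
\end{proof}

\section{Return times theorem}
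The closed balls of integer radius about the origin form a tempered strong F\o{}lner sequence in $\R^{d}$.
The return times theorem for amenable groups therefore contains the following result.

\begin{theorem}[{\cite[Theorem 1.3]{Zor14}}]
\label{thm:balls}
Let $(X,\mu,T)$ be an ergodic system and $f\in L^{\infty}(X)$.
Then a.e.\ $x$ has the following property.
For every system $(Y,\nu,S)$ and $g\in L^{\infty}(Y)$, the averages of $v\mapsto f(T_{v}x)g(S_{v}y)$ over the balls $\{|v|\leq N\}$, $N\in\N$, converge for a.e.\ $y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rtt}]
Suppose first that $f$ and $g$ are regular, and normalize so that $|f|\leq1$.
Let $x$ satisfy the conclusions of Lemma~\ref{lem:ae-slice} and Theorem~\ref{thm:balls}.
The set of such points has full measure and does not depend on $Y$ or $g$.

For a.e.\ $y$ the bounded function
\[
a(r):=\E_{\omega}\,f(T_{r\omega}x)\,g(S_{r\omega}y)
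\]
has two properties.
It is slowly oscillating by Theorem~\ref{thm:criterion}, and the ball averages
\[
B(R):=\frac{d}{R^{d}}\int_{0}^{R}a(r)\,r^{d-1}\dif r
\]
converge to some limit $L$ along the integers.
Since $a$ is bounded, $B(R)\to L$ along the reals as well.
For fixed $\delta>0$ the mean of $a$ over $[R,(1+\delta)R]$ with respect to $r^{d-1}\dif r$ equals
\[
\frac{(1+\delta)^{d}B((1+\delta)R)-B(R)}{(1+\delta)^{d}-1},
\]
which also tends to $L$.
Hence
\[
\limsup_{R\to\infty}|a(R)-L|
\leq\limsup_{R\to\infty}\sup_{R\leq r\leq(1+\delta)R}|a(R)-a(r)|.
\]
Letting $\delta\to0$ shows that $a(R)\to L$.

In the general case we may decrease $p$ and $q$ so that both are finite.
Define $\tau$ by $1/\tau=1/p+1/q$.
Then $\tau>d/(d-1)$, and $p/\tau$ and $q/\tau$ are conjugate exponents.
By Theorem~\ref{thm:max} the sublinear operators
\[
M_{X}f:=\big(M(|f|^{p/\tau})\big)^{\tau/p},
\qquad
M_{Y}g:=\big(M(|g|^{q/\tau})\big)^{\tau/q}
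\]
are bounded on $L^{p}(X)$ and $L^{q}(Y)$, respectively.

Choose regular functions $f_{n}$ with $\sum_{n}\|f-f_{n}\|_{p}<\infty$.
Let $X'$ be the set of points $x$ to which the first part of the proof applies for every $f_{n}$, and for which $M_{X}f(x)<\infty$ and $M_{X}(f-f_{n})(x)\to0$.
This set has full measure.

Given $x\in X'$, a system $Y$, and $g\in L^{q}(Y)$, choose regular functions $g_{n}$ with $\sum_{n}\|g-g_{n}\|_{q}<\infty$.
By H\"older's inequality,
\begin{multline*}
\sup_{r>0}\big|\E_{\omega}f(T_{r\omega}x)g(S_{r\omega}y)-\E_{\omega}f_{n}(T_{r\omega}x)g_{n}(S_{r\omega}y)\big|\\
\leq M_{X}(f-f_{n})(x)\,M_{Y}g(y)+M_{X}f_{n}(x)\,M_{Y}(g-g_{n})(y).
\end{multline*}
The sequence $M_{X}f_{n}(x)$ is bounded, so the right-hand side tends to zero for a.e.\ $y$.
For a.e.\ $y$ the averages of $f$ and $g$ are thus a uniform limit of functions of $r$ that converge at infinity, and so they converge too.
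\end{proof}

\begin{remark}
\label{rem:discrete}
The analogous statement for $\Z^{d}$-actions and the discrete spheres $\{n\in\Z^{d}:|n|^{2}=\lambda\}$, $d\geq5$, is false.
Let $\theta$ be irrational, and write $e(z):=\exp(2\pi iz)$.
The formula
\[
T_{n}(x,z):=(x+2\theta n,\ z+n\cdot x+\theta|n|^{2})
\]
defines an ergodic $\Z^{d}$-action on $\T^{d}\times\T$.
Put $f(x,z):=e(z)$.
Given any point $(x,z)$, let $S_{n}y:=y-n\cdot x$ on $\T$ and $g(y):=e(y)$.
Then $f(T_{n}(x,z))g(S_{n}y)=e(z+y+\theta|n|^{2})$.
The spherical averages equal $e(z+y+\theta\lambda)$ and diverge for every $y$.
\end{remark}

\section{Failure of double recurrence}
In this section $d\geq2$.
We construct the system in Theorem~\ref{thm:double} from a plane wave by a sequence of slow quadratic changes of variables.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $X$ be the space of $7$-Lipschitz functions from $\R^{d}$ to the unit circle, with the topology of locally uniform convergence.
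It is compact and metrizable, and $\R^{d}$ acts on it continuously by $T_{v}F:=F(\cdot+v)$.
With $f(F):=F(0)$, the real part of the average in the theorem is
\[
H_{r}(F):=\operatorname{Re}\E_{\omega}F(r\omega)F(-r\omega).
\]
This is a continuous function of $(r,F)$, so the sets
\[
U(R):=\Big\{F : \max_{R\leq r\leq2R}H_{r}(F)>\tfrac12,\ \min_{R\leq r\leq2R}H_{r}(F)<-\tfrac12\Big\}
\]
are open.

Let $\mathbf{e}_{1}$ be the first coordinate vector.
Call $F\in X$ \emph{admissible} if it is $P\Z^{d}$-periodic for some $P\in\N$ and has the form $F=e(\varphi)$, where $\varphi:\R^{d}\to\R$ is smooth and odd with $\sup|\nabla\varphi-\mathbf{e}_{1}|<1/100$.
Let $\mu_{F}$ be the distribution of $T_{x}F$ when $x$ is uniformly distributed in $\R^{d}/P\Z^{d}$.
This is an invariant probability measure on $X$.

We construct admissible functions $F_{k}$ and radii $R_{k}\geq k$ such that
\begin{equation}
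\label{eq:induction}
\mu_{F_{k}}(U(R_{i}))>1-2^{-i},\quad1\leq i\leq k.
\end{equation}
Start with $F_{0}(z):=e(z\cdot\mathbf{e}_{1})$.
Suppose that $F=F_{k-1}=e(\varphi)$ has been constructed and has period $P$.

Fix a vector $u\in\R^{d}$ with rationally independent coordinates.
Choose $\Lambda$ so that the segment $\{\tau u:0\leq\tau\leq\Lambda\}$ is $1/100$-dense modulo $P\Z^{d}$.
Next choose a smooth, odd, $\Z^{d}$-periodic function $\chi$, a number $\gamma>0$, and a $\Z^{d}$-periodic set $W$ of density greater than $1-2^{-k}$, with the following property.
On the closed ball of radius $2\gamma$ about any point of $W$, the Hessian of $\chi$ is either constantly $\mathrm{Id}$ or constantly $-\mathrm{Id}$.
To obtain $\chi$, multiply $|z|^{2}/2$ by a cutoff that is supported in $(0,\frac12)\times(-\frac12,\frac12)^{d-1}$ and equals $1$ on a slightly smaller box, and extend the product to an odd periodic function.

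For a large multiple $Q$ of $P$ put
\[
\Phi(z):=\Lambda\gamma^{-2}\chi(z/Q)\,u,
\qquad
F^{Q}(z):=F(z+\Phi(z)).
\]
The map $\Phi$ is odd and $Q\Z^{d}$-periodic, and its derivative is $O(1/Q)$.
Hence $F^{Q}$ is admissible for large $Q$.

If $x$ lies in a cube of side $P$ with corner $x_{0}$, then
\[
F^{Q}(x+v)=F(x+\Phi(x_{0})+v)+O\big((P+|v|)/Q\big).
\]
As $x$ ranges over this cube, $x+\Phi(x_{0})$ is uniformly distributed modulo $P\Z^{d}$.
It follows that $\mu_{F^{Q}}\to\mu_{F}$ weakly as $Q\to\infty$.
Since the sets $U(R_{i})$ are open, $\mu_{F^{Q}}(U(R_{i}))>1-2^{-i}$ for all $i<k$ once $Q$ is large.

It remains to treat $i=k$, for which we take $R_{k}:=\gamma Q$.
Let $x\in QW$ and $|v|=r\leq2R_{k}$.
By the choice of $\chi$, the sum of the points $w:=x+v+\Phi(x+v)$ and $x-v+\Phi(x-v)$ is
\[
b(r):=2x+2\Phi(x)\pm\Lambda(r/R_{k})^{2}u,
\]
with a sign that depends only on $x$.
In particular this sum does not depend on the direction of $v$.
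For any $b\equiv b(r)\pmod{P\Z^{d}}$, periodicity of $F$ and oddness of $\varphi$ give
\[
F^{Q}(x+v)F^{Q}(x-v)=F(w)F(b-w)=e\big(\varphi(w)-\varphi(w-b)\big).
\]
The phase on the right differs from $b\cdot\mathbf{e}_{1}$ by at most $|b|/100$.

By the choice of $\Lambda$ there is a radius $r\in[R_{k},2R_{k}]$ for which we can take $|b|\leq1/100$.
There is another one for which we can take $|b-\mathbf{e}_{1}/2|\leq1/100$.
On the first sphere the phase stays within $1/50$ of $0$, and on the second within $1/50$ of $1/2$.
Thus $T_{x}F^{Q}\in U(R_{k})$ for every $x\in QW$.
This proves \eqref{eq:induction} for $F_{k}:=F^{Q}$ with $Q$ sufficiently large.

Let $\mu$ be a weak limit point of the measures $\mu_{F_{k}}$.
It is invariant, and $\mu(\overline{U(R_{i})})\geq1-2^{-i}$ for every $i$.
By the Borel--Cantelli lemma, $\mu$-a.e.\ $F$ lies in all but finitely many of these closures.
For such $F$,
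\[
\liminf_{r\to\infty}H_{r}(F)\leq-\tfrac12
\quad\text{and}\quad
\limsup_{r\to\infty}H_{r}(F)\geq\tfrac12.
\]
The same holds almost everywhere with respect to almost every ergodic component of $\mu$, and any such component gives the required system.
\end{proof}

\end{document}
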